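\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\la}{\lambda}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mft}{\mathfrak t}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Murphy bases and the basic construction]
{Murphy bases for algebras with a Jones basic construction: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

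\begin{abstract}
Enyang and Goodman showed that the Jones basic construction turns a strongly
coherent tower of cyclic cellular algebras into another such tower, with explicit
branching factors and Murphy--type bases. We give a short direct proof of their
theorem. One computation with the essential idempotents shows that the proposed
basis spans, and a dimension count then yields cellularity and the cell
filtrations. The loop parameter need not be invertible for the basis theorem. We
therefore obtain the bases of the Brauer, Birman--Murakami--Wenzl,
Jones--Temperley--Lieb and partition algebras over their generic ground rings
without treating the four families separately.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cellular algebras of Graham and Lehrer~\cite{GL} come with a distinguished
family of modules, the cell modules, which are defined integrally and from which
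the simple modules over any field can be recovered. A basic example is the
Iwahori--Hecke algebra of the symmetric group with Murphy's basis~\cite{Mu}. That
basis is indexed by pairs of paths in Young's lattice, and it displays a
filtration of each restricted cell module by cell modules.

Many diagram algebras form towers $(A_n)_{n\ge0}$ that arise from a simpler tower
$(H_n)_{n\ge0}$ by repeated Jones basic constructions. Goodman and
Graber~\cite{GG1,GG2} gave axioms for such a pair of towers. Enyang and
Goodman~\cite{EG} corrected and extended the axioms and proved the following
theorem. If $(H_n)$ is a strongly coherent tower of cyclic cellular algebras, then
so is $(A_n)$. Moreover, closed formulas express the branching factors of $(A_n)$
through those of $(H_n)$, and products of branching factors along paths give a
Murphy--type cellular basis of $A_n$. See \cite[Theorems 5.5--5.7, with Corollary
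3.11 and Lemma 3.12]{EG}.

Their proof builds on \cite[Section 4]{GG1}, where cellularity and coherence are
established together by induction. There the ideal $A_{n+1}e_nA_{n+1}$ is
identified with a tensor product, a basis--free criterion shows that it is a
cellular ideal, and cell filtrations are shown to survive the tensor products that
occur. Enyang and Goodman follow chosen generators through this induction to find
the branching factors, and the bases come last.

In this paper we start from the formulas. A spanning argument needs only
surjections, so no exactness has to be checked. A single proposition provides the
required surjections for both restricted and induced modules, and it follows that
the proposed basis spans $A_n$. Its cardinality is the dimension of $A_n$ over the
field of fractions, so it is a basis, and the surjections are then isomorphisms.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:hecke} treats the
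Hecke algebras and is needed only for the applications. The theorem is stated and
proved in Section~\ref{sec:main}. The proof uses no result of \cite{EG,GG1,GG2}.
Its only outside ingredients are textbook facts about semisimple algebras and the
fact that the cell modules of a semisimple cellular algebra are its simple modules.

The argument also removes a difficulty concerning ground rings. In the standard
examples the axioms of \cite{EG} hold only after the loop parameter is inverted.
To return to the generic ground ring, \cite[Section 6]{EG} compares the
Murphy--type basis with a tangle or diagram basis in each family. Our proof works
under a weaker axiom, which already holds over the generic ground ring. In
Section~\ref{sec:applications} the four basis theorems therefore follow at once,
as do cell filtrations of all induced cell modules but one in each family.

The framework and the formulas are those of \cite{EG,GG1}, and Murphy--type bases
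of the Brauer and Birman--Murakami--Wenzl algebras were constructed earlier by
Enyang~\cite{En}. Our dimension count is the reflection argument of
Jones~\cite{Jo} and Wenzl~\cite{We}, which also underlies \cite{GG1}. The
comparison of restriction with induction two levels lower is familiar from towers
of recollement~\cite{CMPX}. Proving spanning and independence separately is an old
device; for bases built along paths, compare the light ladders of Elias~\cite{El}.
The later axiomatic treatments \cite{BEG1,BEG2,GW} take the cellularity of $A_n$
as a hypothesis. What we add is the direct spanning argument,
Lemma~\ref{lem:TL} and Proposition~\ref{prop:cover}, and the weaker hypothesis
that it permits.

\section{Preliminaries}\label{sec:prelim}

Throughout, $R$ is an integral domain with field of fractions $F$, and
$M^F=M\otimes_RF$. Modules are right modules, and inclusions of algebras are
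unital. A product of subsets of an algebra or module denotes the $R$--span of the
products of their elements.

\subsection{Cellular algebras}
We use the version of cellularity adopted in \cite{GG1,EG}.

\begin{definition}\label{def:cellular}
Let $A$ be an $R$--algebra with an involution $*$, meaning an $R$--linear
anti--automorphism whose square is the identity. Let $(\hat A,\unrhd)$ be a finite
poset, with a finite nonempty set $\hat A^\la$ for each $\la\in\hat A$. Consider an
$R$--basis $\{c^\la_{\mfs\mft}\mid \la\in\hat A,\ \mfs,\mft\in\hat A^\la\}$ of $A$,
and write $A^{\rhd\la}$ and $A^{\unrhd\la}$ for the spans of the basis elements
with superscript $\rhd\,\la$ and $\unrhd\,\la$. The basis is \emph{cellular} if,
for all $a\in A$,
\begin{equation}\label{eq:cellular}
c^\la_{\mfs\mft}\,a\equiv\sum_{\mfp}r_\mfp(\mft,a)\,c^\la_{\mfs\mfp}
\quad\text{and}\quad
(c^\la_{\mfs\mft})^*\equiv c^\la_{\mft\mfs}\pmod{A^{\rhd\la}},
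\end{equation}
with coefficients $r_\mfp(\mft,a)\in R$ independent of $\mfs$. The \emph{cell
module} $\Delta^\la$ has a basis $\{c^\la_\mft\}$ on which $A$ acts by these
coefficients. We call $A$ \emph{cyclic cellular} if each $\Delta^\la$ is cyclic.
\end{definition}

If $A^F$ is semisimple, then the modules $(\Delta^\la)^F$ form a complete set of
pairwise non--isomorphic simple $A^F$--modules. This is \cite[Theorem 3.8]{GL};
see \cite[Section 2.2]{GG1} for the weakened involution axiom.

The map $c^\la_{\mfs\mft}\mapsto c^\la_\mfs\otimes c^\la_\mft$ identifies
$A^{\unrhd\la}/A^{\rhd\la}$ with $\Delta^\la\otimes_R\Delta^\la$. Here
$a(\xi\otimes\eta)a'=\xi a^*\otimes\eta a'$, and $*$ exchanges the two factors. So
if $v_\la$ generates $\Delta^\la$, then any lift $c_\la\in A^{\unrhd\la}$ of
$v_\la\otimes v_\la$ satisfies
\begin{equation}\label{eq:cla}
c_\la^*-c_\la\in A^{\rhd\la},\qquad
A^{\unrhd\la}=Ac_\la A+A^{\rhd\la},\qquad
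v_\la a=0\ \Longrightarrow\ c_\la a\in A^{\rhd\la}
\end{equation}
(compare \cite[Lemma 2.5]{GeGo}). These are the only properties of $c_\la$ that we
use. By descending induction on the poset, the $c_\mu$ with $\mu\rhd\la$ generate
the ideal $A^{\rhd\la}$, and all the $c_\mu$ together generate the ideal $A$.

\subsection{Coverings and filtrations}

\begin{definition}
Let $V_1,\dots,V_r$ be cyclic modules over an algebra $A$, with chosen generators
$v_1,\dots,v_r$. Let $\xi_1,\dots,\xi_r$ be elements of an $A$--module $M$, and put
$M_j=\xi_1A+\dots+\xi_jA$ and $M_0=0$. We say that the $\xi_j$ \emph{cover $M$ by
the $V_j$} if $M_r=M$ and for each $j$ there is a homomorphism
\[
V_j\longrightarrow M_j/M_{j-1},\qquad v_j\longmapsto \xi_j+M_{j-1}.
\]
These maps are onto. If they are all bijective, we say that the $\xi_j$
\emph{filter $M$ by the $V_j$}.
\end{definition}

\begin{remark}\label{rem:cover}
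Suppose that the $\xi_j$ cover $M$, and that $V_j$ is spanned over $R$ by
$\{v_ja\mid a\in B_j\}$. Then $M_j$ is spanned by
$\{\xi_ia\mid i\le j,\ a\in B_i\}$. If this family is linearly independent for
$j=r$, then the $\xi_j$ filter $M$, because each map $V_j\to M_j/M_{j-1}$ sends a
spanning family to a linearly independent one.
\end{remark}

\subsection{Coherent towers and branching factors}\label{ss:towers}
A filtration $0=M_0\subseteq\dots\subseteq M_r=M$ with
$M_j/M_{j-1}\cong\Delta^{\la_j}$ and $\la_1\rhd\dots\rhd\la_r$ is an \emph{order
preserving cell filtration}. A tower $H_0\subseteq H_1\subseteq\cdots$ of cellular
algebras with compatible involutions is \emph{strongly coherent} if each cell
module has such a filtration after restriction or induction by one step.

Suppose in addition that $H_0=R$, and that every $H_n$ is cyclic cellular with
$H_n^F$ split semisimple. The \emph{branching diagram} $\hat H$ has the poset
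$\hat H_n$ as its $n$--th level. It has an edge $\la\to\mu$ when $(\Delta^\la)^F$
occurs in $\Res(\Delta^\mu)^F$. Extension of scalars and Frobenius reciprocity
show that the cell filtration of $\Res\Delta^\mu$ has one subquotient for each
predecessor of $\mu$, and that of $\Ind\Delta^\la$ has one for each successor of
$\la$. In particular $\hat H$ is multiplicity free, and the predecessors and the
successors of a vertex each form a chain. \emph{We always list such chains in
decreasing order.}

Fix generators $v_\la$ of the cell modules. \emph{Branching factors} are elements
$d_{\la\to\mu},u_{\la\to\mu}\in H_{n+1}$, given for each edge from level $n$ to
level $n+1$, such that
\begin{itemize}
\item for fixed $\mu$, the elements $v_\mu d_{\la\to\mu}$ filter $\Res\Delta^\mu$
by the $\Delta^\la$;
\item for fixed $\la$, the elements $v_\la\otimes u_{\la\to\mu}$ filter
$\Ind\Delta^\la$ by the $\Delta^\mu$.
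\end{itemize}
They exist because $\Delta^\mu=v_\mu H_{n+1}$ and
$\Ind\Delta^\la=v_\la\otimes H_{n+1}$.

For a path $\mft=(\mft(0)\to\dots\to\mft(n))$ starting at the unique vertex
$\emptyset$ of level $0$, put
\begin{equation}\label{eq:dt}
d_\mft=d_{\mft(n-1)\to\mft(n)}\cdots d_{\mft(1)\to\mft(2)}\,d_{\mft(0)\to\mft(1)}.
\end{equation}
Bases $\{\xi_\mft\}$ of the cell modules, indexed by such paths, form a
\emph{family of path bases}~\cite{GG2} if the following holds. Write a path as a
concatenation $\mft=\mft_1\circ\mft_2$, where $\mft_1$ ends at level $k$. If
$a\in H_k$ and $\xi_{\mft_1}a=\sum_\mfs r_\mfs\xi_\mfs$, then
$\xi_\mft a-\sum_\mfs r_\mfs\xi_{\mfs\circ\mft_2}$ is a combination of elements
$\xi_\mfp$ such that $\mfp$ and $\mft$ differ at some level $i\ge k$, and
$\mfp(i)\rhd\mft(i)$ at the last such level.

\section{Example: the Hecke algebras of the symmetric groups}\label{sec:hecke}

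Let $q$ be a unit of $R$. Let $\HH_n$ be the Hecke algebra of $\Sym_n$, with
generators $T_i=T_i^*$ subject to the braid relations and
$(T_i-q)(T_i+q^{-1})=0$. For a composition $\la$, put
$m_\la=\sum_{w\in\Sym_\la}q^{\ell(w)}T_w$. We identify standard tableaux with paths
in Young's lattice. For a standard $\la$--tableau $\mft$, define $w(\mft)$ by
$\mft=\mft^\la w(\mft)$, where $\mft^\la$ is the tableau filled along successive
rows. Murphy's theorem~\cite{Mu} states that the elements
$m_{\mfs\mft}=T_{w(\mfs)}^*m_\la T_{w(\mft)}$ form a cellular basis for the
dominance order. Thus $\Delta^\la$ is generated by
$v_\la=m_\la+\HH_n^{\rhd\la}$, and we may take $c_\la=m_\la$.

Suppose that $\mu\vdash n+1$ is obtained from $\la$ by adding a box in row $r$, and
let $a=\mu_1+\dots+\mu_r$. Following \cite[Section 4]{EG}, put
\begin{equation}\label{eq:heckefactors}
d_{\la\to\mu}=T_aT_{a+1}\cdots T_n,\qquad
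u_{\la\to\mu}=\sum_{i=0}^{\la_r}q^i\,T_nT_{n-1}\cdots T_{a-i}.
\end{equation}
These elements satisfy
\begin{equation}\label{eq:heckeidentities}
d_\mft=T_{w(\mft)}\qquad\text{and}\qquad
d_{\la\to\mu}^*\,m_\mu=m_\la\,u_{\la\to\mu}.
\end{equation}
For the first identity, let $\mft'$ be $\mft$ with its last step $\la\to\mu$
removed. Then $w(\mft)=s_a\cdots s_n\,w(\mft')$, and the lengths add. For the
second, let $T=T_n\cdots T_a$ and $\nu=(\la_1,\dots,\la_r,1,\la_{r+1},\dots)$. We
have $T_jT=TT_j$ for $j\le a-2$ and $T_jT=TT_{j+1}$ for $a\le j<n$, so
$m_\la T=Tm_\nu$. Splitting $\Sym_\mu$ into cosets of $\Sym_\nu$ gives
$m_\mu=m_\nu\sum_{i=0}^{\la_r}q^iT_{a-1}\cdots T_{a-i}$, and the identity follows.

The filtrations in the next proposition are known \cite{DJ,Jost,Mu,Ma,GKT}, and
the branching factors were identified in \cite{EG}. We derive them from
\eqref{eq:heckeidentities}, which is also the main tool of \cite{BEG1}.

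\begin{proposition}\label{prop:hecke}
The elements $v_\mu d_{\la\to\mu}$ filter $\Res\Delta^\mu$ by the $\Delta^\la$, and
the elements $v_\la\otimes u_{\la\to\mu}$ filter $\Ind\Delta^\la$ by the
$\Delta^\mu$. In particular, $(\HH_n)_{n\ge0}$ is strongly coherent.
\end{proposition}

\begin{proof}
Let $f_\la$ be the number of standard $\la$--tableaux. Recall that
$\sum_{\la\to\mu}f_\mu=(n+1)f_\la$, and that $\HH_{n+1}$ is free of rank $n+1$ over
$\HH_n$. We use twice that if $N\subseteq N'\subseteq N''$ are $R$--modules, $N$
and $N'$ have the same finite rank, and $N''/N$ is free, then $N=N'$.

Fix $\la\vdash n$. Let $N$ be the span of the $m_{\mfs\mft}\in\HH_{n+1}$ with
$\mfs(n)\rhd\la$. By \eqref{eq:heckeidentities},
$N\subseteq\HH_n^{\rhd\la}\HH_{n+1}$. Both sides have rank
$(n+1)\sum_{\kappa\rhd\la}f_\kappa^2$, so they are equal.

Let $h\in\HH_n$. Multiply the expansion \eqref{eq:cellular} of $m_\la d_\mfs h$ on
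the left by $u_{\la\to\mu}^*$. Since
$u_{\la\to\mu}^*m_\la=m_\mu d_{\la\to\mu}$, we get
\[
m_\mu d_{\la\to\mu}d_\mfs h-\sum_\mfp r_\mfp(\mfs,h)\,m_\mu d_{\la\to\mu}d_\mfp
\ \in\ N^*\cap m_\mu\HH_{n+1}.
\]
The image of this element in $\Delta^\mu$ is therefore a combination of the
$v_\mu d_\mft$ with $\mft(n)\rhd\la$. This proves the first assertion.

Since induction is exact, $v_\la\otimes h\mapsto m_\la h+N$ identifies
$\Ind\Delta^\la$ with $(m_\la\HH_{n+1}+N)/N$. For $\la\to\mu$, let $\mfs_\mu$ be the
path $\mft^\la$ followed by the edge $\la\to\mu$. The $(n+1)f_\la$ elements
$m_\la u_{\la\to\mu}d_\mft=m_{\mfs_\mu\mft}$ are part of a basis of $\HH_{n+1}/N$,
so they form a basis of $\Ind\Delta^\la$. For $h\in\HH_{n+1}$,
\[
m_{\mfs_\mu\mft}\,h-\sum_\mfp r_\mfp(\mft,h)\,m_{\mfs_\mu\mfp}
\ \in\ \HH_{n+1}^{\rhd\mu}\cap m_\la\HH_{n+1}.
\]
Modulo $N$, this element is therefore a combination of the $m_{\mfs_\nu\mfp}$ with
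$\nu\rhd\mu$. This proves the second assertion.
\end{proof}

\section{Algebras with a Jones basic construction}\label{sec:main}

\subsection{Standing assumptions}
Let $(A_n)_{n\ge0}$ and $(H_n)_{n\ge0}$ be towers of $R$--algebras. The hypotheses
of \cite[Section 5]{EG}, with the numbering used there, are the following.
\begin{enumerate}
\item Each tower carries an involution $*$ that preserves all its members.
\item $A_0=H_0=R$, and $A_1=H_1$ as algebras with involution.
\item For $n\ge2$ there is an element $e_{n-1}=e_{n-1}^*$ of $A_n$ with
$e_{n-1}^2=\delta_{n-1}e_{n-1}$ for some nonzero $\delta_{n-1}\in R$. There is a
surjection $\pi_n\colon A_n\to H_n$ of algebras with involution whose kernel is
$J_n=A_ne_{n-1}A_n$.
\item For $n\ge1$, the element $e_n$ centralizes $A_{n-1}$, and
$e_nA_ne_n\subseteq A_{n-1}e_n$.
\item For $n\ge1$, the map $a\mapsto ae_n$ is a bijection from $A_n$ onto
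$A_{n+1}e_n$.
\item For $n\ge2$, $e_{n-1}\in J_{n+1}$.
\item Every $A_n^F$ is split semisimple.
\item The $H_n$ are cellular and form a strongly coherent tower.
\item For $n\ge2$, $e_{n-1}\in e_{n-1}J_n$.
\item Every $H_n$ is cyclic cellular.
\end{enumerate}
Put $J_0=J_1=0$, and let $\pi_0,\pi_1$ be the identity maps. Axiom (6) says that
$J_n\subseteq J_{n+1}$. As is tacitly assumed in \cite{EG}, the induced map
$H_n\to H_{n+1}$ is the given inclusion, so $\pi_{n+1}$ extends $\pi_n$.

Axioms (6) and (9) together imply the following condition, which in turn implies
(6).
\begin{enumerate}
\item[(6$'$)] For $n\ge2$, $e_{n-1}\in e_{n-1}J_{n+1}$.
\end{enumerate}
\emph{For the rest of this section we assume \textup{(1)--(5)}, \textup{(6$'$)},
\textup{(7)}, \textup{(8)} and \textup{(10)}.} Applying $*$ to (5), we see that
$a\mapsto e_na$ is also injective on $A_n$, and that
\begin{equation}\label{eq:basic}
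e_nA_{n+1}=e_nA_n,\qquad J_{n+1}=A_ne_nA_n\qquad(n\ge1).
\end{equation}
Each $H_n^F$ is a quotient of $A_n^F$, hence split semisimple, so
Section~\ref{ss:towers} applies to $(H_n)$. Fix elements $v_\la$, $c_\la$,
$d_{\la\to\mu}$, $u_{\la\to\mu}$ for this tower. Choose arbitrary lifts
$\bar c_\la$, $\bar d_{\la\to\mu}$, $\bar u_{\la\to\mu}$ under the maps $\pi_n$.

\subsection{Branching factors and the main theorem}
Let $\hat A_n=\{(\la,l)\mid 0\le 2l\le n,\ \la\in\hat H_{n-2l}\}$. Declare
$(\la,l)\rhd(\mu,m)$ if $l>m$, or if $l=m$ and $\la\rhd\mu$. Make these sets into
the levels of a graph $\hat A$, with edges
\[
(\la,l)\to(\mu,l)\ \text{ for }\la\to\mu,\qquad
(\la,l)\to(\mu,l+1)\ \text{ for }\mu\to\la.
\]
Write $\hat A^x$ for the set of paths from $(\emptyset,0)$ to $x$. For
$x=(\la,l)\in\hat A_n$, put $x^+=(\la,l+1)\in\hat A_{n+2}$. Then $y\to x^+$ if and
only if $x\to y$.

Put $e_n^{(l)}=e_{n-2l+2}\cdots e_{n-2}e_n$, a product of $l$ commuting factors,
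and $e_n^{(0)}=1$. For $x=(\la,l)\in\hat A_n$ and $k=n-2l$, define
\[
e_x=e_{n-1}^{(l)}=e_{k+1}e_{k+3}\cdots e_{n-1},\qquad c_x=\bar c_\la e_x.
\]
Note that $e_x^*=e_x$, that $e_x$ commutes with $A_k$, and that
$e_{x^+}=e_{n+1}e_x$. Define also
\[
K_\la=\{a\in A_k\mid v_\la\pi_k(a)=0\},\qquad V_x=e_xA_n/e_xK_\la A_n.
\]
The $A_n$--module $V_x$ is generated by the class $v_x$ of $e_x$, and
$v_xK_\la=0$. For $l=0$ we have $V_x=A_k/K_\la=\Delta^\la$.

For adjacent vertices $\la,\mu$ of $\hat H$, put $b_{\la\mu}=\bar u_{\la\to\mu}$ if
$\la\to\mu$, and $b_{\la\mu}=\bar d_{\mu\to\la}$ if $\mu\to\la$. For an edge from
$x=(\la,l)\in\hat A_n$ to $y=(\mu,m)\in\hat A_{n+1}$, define
\begin{equation}\label{eq:factors}
d_{x\to y}=b_{\mu\la}\,e_x,\qquad u_{x\to y}=b_{\la\mu}\,e_y.
\end{equation}
Written out, these are the four formulas of \cite[Theorem 5.7]{EG}:
\begin{align*}
d_{(\la,l)\to(\mu,l)}&=\bar d_{\la\to\mu}\,e_{n-1}^{(l)}, &
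u_{(\la,l)\to(\mu,l)}&=\bar u_{\la\to\mu}\,e_{n}^{(l)},\\
d_{(\la,l)\to(\mu,l+1)}&=\bar u_{\mu\to\la}\,e_{n-1}^{(l)}, &
u_{(\la,l)\to(\mu,l+1)}&=\bar d_{\mu\to\la}\,e_{n}^{(l+1)}.
\end{align*}
The recursion of \cite[Theorem 5.6]{EG} is immediate from \eqref{eq:factors}:
\begin{equation}\label{eq:reflect}
d_{y\to x^+}=u_{x\to y},\qquad u_{y\to x^+}=d_{x\to y}\,e_{n+1}.
\end{equation}
For $\mfs,\mft\in\hat A^x$, define $d_\mft$ by \eqref{eq:dt}, and put
$c^x_{\mfs\mft}=d_\mfs^*c_xd_\mft$.

\begin{theorem}\label{thm:main}
Under the standing assumptions, the following hold for all $n\ge 0$.
\begin{enumerate}
\item[(a)] The elements $c^x_{\mfs\mft}$, for $x\in\hat A_n$ and
$\mfs,\mft\in\hat A^x$, form a cellular basis of $A_n$. The cell module labelled
by $x$ is the cyclic module $V_x$, with basis $\{v_xd_\mft\mid\mft\in\hat A^x\}$,
and $c_x$ is a lift of $v_x\otimes v_x$.
\item[(b)] For $y\in\hat A_{n+1}$, the elements $v_yd_{x\to y}$ filter $\Res V_y$
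by the $V_x$ with $x\to y$, in decreasing order. The bases in \textup{(a)} form a
family of path bases.
\item[(c)] Let $x=(\la,l)\in\hat A_n$, and suppose that $l=0$ or that
$e_{n-1}\in e_{n-1}J_n$. Then $\Ind V_x\cong\Res V_{x^+}$, and the elements
$v_x\otimes u_{x\to y}$ filter $\Ind V_x$ by the $V_y$ with $x\to y$, in decreasing
order.
\end{enumerate}
In particular, under axioms \textup{(1)--(10)}, the tower $(A_n)_{n\ge0}$ is a
strongly coherent tower of cyclic cellular algebras, with branching diagram
$\hat A$ and branching factors \eqref{eq:factors}.
\end{theorem}

\subsection{Spanning the modules $V_x$}
Axiom (6$'$) serves as a substitute for the Temperley--Lieb relations.

\begin{lemma}\label{lem:TL}
For $0\le 2l\le n$ we have $e_{n-1}^{(l)}\in e_{n-1}^{(l)}e_n^{(l)}A_n$.
Consequently, for $x=(\la,l)\in\hat A_n$,
\[
V_{x^+}=v_{x^+}\,e_n^{(l)}A_{n+1}.
\]
\end{lemma}

\begin{proof}
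We use induction on $l$, the case $l=0$ being trivial. Let $l\ge1$. By (6$'$),
\eqref{eq:basic} and (4),
\[
e_{n-1}\in e_{n-1}A_ne_nA_n=e_{n-1}A_{n-1}e_nA_n=e_{n-1}e_nA_n,
\]
say $e_{n-1}=e_{n-1}e_na$. Put $f=e_{n-3}^{(l-1)}\in A_{n-2}$ and
$f'=e_{n-2}^{(l-1)}\in A_{n-1}$. By induction, $f=ff'a'$ for some $a'\in A_{n-2}$.
Then
\[
e_{n-1}^{(l)}=fe_{n-1}e_na=e_{n-1}e_nfa=e_{n-1}e_nff'a'a
=e_{n-1}^{(l)}e_n^{(l)}a'a .
\]
For the last assertion, \eqref{eq:basic} and the first assertion give
$e_{x^+}A_{n+2}=e_{n+1}e_xA_{n+1}=e_{x^+}e_n^{(l)}A_{n+1}$.
\end{proof}

The next proposition will be applied to both restricted and induced modules.

\begin{proposition}\label{prop:cover}
Let $x=(\la,l)\in\hat A_n$. Let $M$ be an $A_{n+1}$--module with an element $\xi$
such that
\[
\xi K_\la=0\qquad\text{and}\qquad \xi\,e_n^{(l)}A_{n+1}=M.
\]
Then the elements $\xi u_{x\to y}$ cover $M$ by the $V_y$ with $x\to y$, in
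decreasing order.
\end{proposition}

\begin{proof}
Put $k=n-2l$. Let $\mu_1\rhd\dots\rhd\mu_p$ be the predecessors of $\la$ in
$\hat H$, let $\mu_{p+1}\rhd\dots\rhd\mu_r$ be its successors, and write
$b_j=b_{\la\mu_j}$. We pull back the cell filtrations of
\[
\Res\Delta^\la=A_k/K_\la\qquad\text{and}\qquad
\Ind_{H_k}^{H_{k+1}}\Delta^\la=A_{k+1}/(K_\la A_{k+1}+J_{k+1})
\]
to $A_k$ and $A_{k+1}$. By the definition of branching factors, the resulting
submodules
\[
P_j=K_\la+\sum_{i\le j}b_iA_{k-1}\quad(0\le j\le p),\qquad
Q_j=K_\la A_{k+1}+J_{k+1}+\sum_{p<i\le j}b_iA_{k+1}\quad(p\le j\le r)
\]
satisfy $P_p=A_k$ and $Q_r=A_{k+1}$, and also
\begin{equation}\label{eq:PQ}
b_jK_{\mu_j}\subseteq P_{j-1}\quad(j\le p),\qquad
b_jK_{\mu_j}\subseteq Q_{j-1}\quad(j>p).
\end{equation}
(When $k=0$, we have $p=0$ and $J_1=0$, and the $P_j$ are omitted.)

The successors of $x$, in decreasing order, are $y_j=(\mu_j,l+1)$ for $j\le p$ and
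$y_j=(\mu_j,l)$ for $j>p$. Put $\xi_j=\xi u_{x\to y_j}$ and
$M_j=\sum_{i\le j}\xi_iA_{n+1}$. Put $\eta=\xi e_n^{(l)}$, which generates $M$.
Since $e_n^{(l)}=e_{k+2}\cdots e_n$ commutes with $A_{k+1}$, we have
\[
\eta K_\la=0,\qquad \xi_j=\eta\,b_je_k\quad(j\le p),\qquad
\xi_j=\eta\,b_j\quad(j>p).
\]
As $e_k$ commutes with $A_{k-1}$, it follows that $\eta P_je_k\subseteq M_j$ for
$j\le p$. In particular $\eta J_{k+1}=\eta P_pe_kA_k\subseteq M_p$, and therefore
$\eta Q_j\subseteq M_j$ for $j\ge p$. Taking $j=r$ gives $\eta\in M_r$, so
$M_r=M$. Moreover, by \eqref{eq:PQ},
\[
\xi_jK_{\mu_j}=\eta\,b_jK_{\mu_j}e_k\subseteq M_{j-1}\quad(j\le p),\qquad
\xi_jK_{\mu_j}=\eta\,b_jK_{\mu_j}\subseteq M_{j-1}\quad(j>p).
\]
Now $z\mapsto\xi b_jz+M_{j-1}$ is a homomorphism $e_{y_j}A_{n+1}\to M_j/M_{j-1}$
that sends $e_{y_j}$ to $\xi_j+M_{j-1}$. By the last display it kills
$e_{y_j}K_{\mu_j}A_{n+1}$, so it factors through $V_{y_j}$.
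\end{proof}

\begin{corollary}\label{cor:span}
For each vertex $y$ of positive level, the elements $v_yd_{z\to y}$ cover
$\Res V_y$ by the $V_z$ with $z\to y$, in decreasing order. For every $y$, the
module $V_y$ is spanned over $R$ by $\{v_yd_\mft\mid\mft\in\hat A^y\}$.
\end{corollary}

\begin{proof}
For $y=(\mu,0)$, the first assertion is the defining property of the
$d_{\la\to\mu}$. For $y=x^+$, Lemma~\ref{lem:TL} allows us to apply
Proposition~\ref{prop:cover} to $M=\Res V_{x^+}$ and $\xi=v_{x^+}$, and
$u_{x\to z}=d_{z\to x^+}$ by \eqref{eq:reflect}. The second assertion follows from
Remark~\ref{rem:cover} by induction on the level, starting from
$V_{(\emptyset,0)}=R$.
\end{proof}

\subsection{Spanning the algebras $A_n$}
For $x\in\hat A_n$, let $I^{\rhd x}$ be the two--sided ideal of $A_n$ generated by
the $c_y$ with $y\rhd x$.

\begin{lemma}\label{lem:span}
Let $x\in\hat A_n$.
\begin{enumerate}
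\item[(i)] We have $c_x^*\equiv c_x\pmod{I^{\rhd x}}$, and there is a homomorphism
$\theta_x\colon V_x\to A_n/I^{\rhd x}$ with $\theta_x(v_x)=c_x+I^{\rhd x}$.
\item[(ii)] The $c^y_{\mfs\mft}$ with $y\rhd x$ span $I^{\rhd x}$, and all the
$c^y_{\mfs\mft}$ with $y\in\hat A_n$ span $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_l$ be the ideal of $A_n$ generated by the $c_{(\mu,m)}$ with $m\ge l$. We
claim that, for $0\le 2l\le n$ and $k=n-2l$,
\begin{equation}\label{eq:Il}
J_k\,e_{n-1}^{(l)}\subseteq I_{l+1}\qquad\text{and}\qquad e_{n-1}^{(l)}\in I_l .
\end{equation}
We use descending induction on $l$. If $k\le1$ then $J_k=0$. Otherwise
$J_ke_{n-1}^{(l)}=A_ke_{n-1}^{(l+1)}A_k$, which lies in $I_{l+1}$ by induction. The
second statement follows on multiplying
$A_k=J_k+\sum_{\mu\in\hat H_k}A_k\bar c_\mu A_k$ by $e_{n-1}^{(l)}$.

Let $x=(\la,l)$. Since
$\pi_k^{-1}(H_k^{\rhd\la})=J_k+\sum_{\mu\rhd\la}A_k\bar c_\mu A_k$, the claim gives
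$\pi_k^{-1}(H_k^{\rhd\la})\,e_x\subseteq I^{\rhd x}$. By \eqref{eq:cla}, therefore,
$I^{\rhd x}$ contains $c_x^*-c_x=(\bar c_\la^*-\bar c_\la)e_x$ and
$c_xK_\la=\bar c_\la K_\la e_x$. So left multiplication by $\bar c_\la$ induces
$\theta_x$. This proves (i), and it also shows that each $I^{\rhd x}$ is stable
under $*$.

Applying $\theta_x$ to Corollary~\ref{cor:span}, and then applying $*$, we obtain
\[
c_xA_n\subseteq\sum_\mft R\,c_xd_\mft+I^{\rhd x},\qquad
A_nc_x\subseteq\sum_\mfs R\,d_\mfs^*c_x+I^{\rhd x}.
\]
Hence $A_nc_xA_n\subseteq\sum_{\mfs,\mft}R\,c^x_{\mfs\mft}+I^{\rhd x}$. By
descending induction on $x$, the ideal $A_nc_xA_n$ lies in the span of the
$c^y_{\mfs\mft}$ with $y\unrhd x$. This gives (ii), because $I_0=A_n$ by
\eqref{eq:Il}.
\end{proof}

\subsection{The dimension count}

\begin{lemma}\label{lem:count}
The simple $A_n^F$--modules can be labelled $L_x$, for $x\in\hat A_n$, so that
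$\Res L_y\cong\bigoplus_{x\to y}L_x$. Hence $\dim_FL_x=|\hat A^x|$ and
$\dim_FA_n^F=\sum_{x\in\hat A_n}|\hat A^x|^2$.
\end{lemma}

\begin{proof}
Axioms (3)--(5) are preserved by extension of scalars to $F$. We work over $F$ and
omit the superscripts. The simple $A_n$--modules killed by $J_n$ are the modules
$L_{(\mu,0)}=\Delta^\mu$ with $\mu\in\hat H_n$, and they restrict as stated. This
settles levels $0$ and $1$.

Suppose that the lemma holds up to level $n+1$, and let
$e=\delta_{n+1}^{-1}e_{n+1}$. Then $e$ is an idempotent. By (4) and (5), the map
$a\mapsto ae$ is an algebra isomorphism $A_n\to eA_{n+2}e$. Since $A_{n+2}$ is a
sum of matrix algebras, its simple modules not killed by $e$ are exactly the
modules
\[
L_{x^+}=L_x\otimes_{A_n}eA_{n+2}\qquad(x\in\hat A_n),
\]
and these are pairwise non--isomorphic. By (5), $eA_{n+2}\cong A_{n+1}$ as an
$A_n$--$A_{n+1}$ bimodule. Frobenius reciprocity now gives
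\[
\Res L_{x^+}\cong\Ind L_x\cong\bigoplus_{x\to y}L_y=\bigoplus_{y\to x^+}L_y .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

(a) By Lemmas~\ref{lem:span} and~\ref{lem:count}, the $c^x_{\mfs\mft}$ span $A_n$
and there are $\dim_FA_n^F$ of them. Their images in $A_n^F$ are therefore linearly
independent, so they form an $R$--basis of $A_n$. Also $I^{\rhd x}=A_n^{\rhd x}$,
and $\hat A^x$ is nonempty because $L_x\ne0$.

For each $\mfs\in\hat A^x$, the homomorphism $\xi\mapsto d_\mfs^*\theta_x(\xi)$
sends $v_xd_\mft$ to $c^x_{\mfs\mft}+A_n^{\rhd x}$. Hence the spanning family
$\{v_xd_\mft\}$ is a basis of $V_x$. Applying the same homomorphism to an expansion
$v_xd_\mft a=\sum_\mfp r_\mfp(\mft,a)\,v_xd_\mfp$ gives the first congruence in
\eqref{eq:cellular}, and identifies $V_x$ with the cell module. The second
congruence follows from $c_x^*\equiv c_x$. Finally, write
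$v_x=\sum_\mft r_\mft v_xd_\mft$. Applying $\theta_x$, and then $*$, gives
$c_x\equiv\sum_\mft r_\mft c_xd_\mft$ and $c_x\equiv\sum_\mfs r_\mfs d_\mfs^*c_x$
modulo $A_n^{\rhd x}$. So
$c_x\equiv\sum_{\mfs,\mft}r_\mfs r_\mft c^x_{\mfs\mft}$, which says that $c_x$ lifts
$v_x\otimes v_x$.

\smallskip
(b) The elements $v_yd_{x\to y}d_\mft$, for $x\to y$ and $\mft\in\hat A^x$, form the
basis of $V_y$ found in (a). By Remark~\ref{rem:cover}, the covering in
Corollary~\ref{cor:span} is therefore a filtration. In other words, the map
$v_xd_\mft\mapsto v_yd_{\mft\circ(x\to y)}$ is $A_n$--linear modulo the span of the
$v_yd_\mfp$ with $\mfp(n)\rhd x$. The path basis property follows by induction on
the length of $\mft_2$.

\smallskip
(c) We check that $\xi=v_x\otimes1\in\Ind V_x$ satisfies the hypotheses of
Proposition~\ref{prop:cover}. Clearly $\xi K_\la=0$, and $\xi$ generates
$\Ind V_x$. It remains to show that $\xi\in\xi e_n^{(l)}A_{n+1}$, which is trivial
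for $l=0$. If $l\ge1$, the hypothesis gives $v_x\in v_xJ_n$, and
Lemma~\ref{lem:TL} gives $V_x=v_xe_{n-2}^{(l-1)}A_{n-1}$. Since
$J_n\subseteq J_{n+1}=A_ne_nA_n$, we get
\[
\xi\in v_x\otimes A_ne_nA_n=V_x\otimes e_nA_n
=v_x\otimes e_{n-2}^{(l-1)}A_{n-1}e_nA_n=\xi\,e_n^{(l)}A_n .
\]
Thus the $v_x\otimes u_{x\to y}$ cover $\Ind V_x$, and the elements
$v_x\otimes u_{x\to y}d_\mft$, for $x\to y$ and $\mft\in\hat A^y$, span it.

Left multiplication by $e_{n+1}$ induces an $A_n$--homomorphism $V_x\to V_{x^+}$.
Hence there is an $A_{n+1}$--homomorphism
\[
\Ind V_x\longrightarrow\Res V_{x^+},\qquad v_x\otimes a\longmapsto v_{x^+}a .
\]
By \eqref{eq:reflect}, it sends our spanning family to the basis
$\{v_{x^+}d_{y\to x^+}d_\mft\}$. So it is an isomorphism, the spanning family is
linearly independent, and the covering is a filtration by Remark~\ref{rem:cover}.

\smallskip
Under axioms (1)--(10), condition (6$'$) holds and (c) applies to every $x$. The
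last assertion of the theorem therefore follows from (a)--(c). \qed

\begin{remark}
Under the hypothesis of (c), multiplication defines an $A_{n+2}$--homomorphism
$V_x\otimes_{A_n}e_{n+1}A_{n+2}\to V_{x^+}$. By (5), its restriction to $A_{n+1}$ is
the isomorphism just constructed. This recovers the recursive description of the
cell modules in \cite[Section 5.4]{EG}.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{The four families}
We take the following algebras $A_n$ over their generic ground rings $R_0$, with
the generators of \cite[Section 6]{EG}. In each case $e_1^2=\delta e_1$.

\emph{Birman--Murakami--Wenzl algebras.} Here
\[
R_0=\Z[z^{\pm1},q^{\pm1},\delta]\big/\big(z^{-1}-z-(q^{-1}-q)(\delta-1)\big)
\]
and $H_n=\HH_n$. We lift $m_\la$ and the elements \eqref{eq:heckefactors} by
replacing each $T_w$ with the corresponding positive braid $g_w$.

\emph{Brauer algebras.} Here $R_0=\Z[\delta]$ and $H_n=R_0\Sym_n$. We use the same
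formulas with $q=1$, and regard permutations as diagrams.

\emph{Jones--Temperley--Lieb algebras.} Here $R_0=\Z[\delta]$ and $H_n=R_0$. All the
elements $\bar c_\la$, $\bar d_{\la\to\mu}$ and $\bar u_{\la\to\mu}$ are $1$.

\emph{Partition algebras.} Here $R_0=\Z[\delta]$ and $H_{2i}=H_{2i+1}=R_0\Sym_i$. The
elements $\bar c_\la$ and the factors for $H_{2i-1}\subseteq H_{2i}$ are as for the
Brauer algebras. The factors for $H_{2i}=H_{2i+1}$ are $1$.

\smallskip
For each family, the algebras over $R_0$ satisfy axioms (1)--(7); see
\cite[Sections 5.2--5.4 and 5.7]{GG1}. Axioms (3)--(6) are elementary properties of
diagrams and tangles, and (7) is generic semisimplicity. The error in \cite{GG1}
that is corrected in \cite{EG} does not concern this verification. In each family
one also has the relations $e_ie_{i\pm1}e_i=e_i$.

\subsection{The Murphy basis over the generic ground ring}

\begin{theorem}\label{thm:applications}
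Let $(A_n)_{n\ge0}$ be one of these four towers over $R_0$.
\begin{enumerate}
\item[(a)] The elements $d_\mfs^*c_xd_\mft$ form a cellular basis of $A_n$, and the
elements $v_xd_\mft$ form a family of path bases of the cell modules.
\item[(b)] Every restricted cell module has an order preserving cell filtration.
So does every induced cell module, except possibly
$\Ind_{A_2}^{A_3}V_{(\emptyset,1)}$.
\item[(c)] Over $R_0[\delta^{-1}]$ the tower is strongly coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
Axioms (8) and (10) hold by Section~\ref{sec:hecke}, or trivially when $H_n=R_0$.
The relation $e_{n-1}=e_{n-1}e_ne_{n-1}$ gives (6$'$), so Theorem~\ref{thm:main}
applies over $R_0$. For $n\ge3$ we have
$e_{n-1}=e_{n-1}e_{n-2}e_{n-1}\in e_{n-1}J_n$. Hence
Theorem~\ref{thm:main}(c) applies to every vertex other than
$(\emptyset,1)\in\hat A_2$. The axioms persist over $R_0[\delta^{-1}]$, where also
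$e_1=\delta^{-1}e_1^2\in e_1J_2$.
\end{proof}

\begin{remark}
The exception in (b) does occur. For the Jones--Temperley--Lieb algebras, the module
in question is $A_3/(e_1-\delta)A_3$. It has dimension $2$ over $\mathbb Q(\delta)$
and dimension $3$ at $\delta=0$, so it is not free over $\Z[\delta]$. Compare
\cite[Section 5.2]{EG}. For this family it was already known that this is the only
exception to $\Ind V_x\cong\Res V_{x^+}$; see \cite[Section 6]{RS} and
\cite[Proposition 2.8]{BRS}.
\end{remark}

\end{document}
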